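\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The Hermite-Joubert problem for higher exponents]{The Hermite-Joubert problem for higher exponents and generalized Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the analogue of Hermite's theorem for the equations $\Tr(\delta)=\Tr(\delta^m)=0$ fails in every degree $n\geq 3$ as soon as $m$ is composite and at least $4(2+\log_2 n)^4$. Over an arbitrary base field of characteristic $0$, it fails for every $m\geq 2n$. The obstruction comes from generalized Wronskians. Unlike the $3$-primary obstructions known for $m=3$, it applies when the equations have a zero-cycle of degree $1$.
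\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We study the Hermite-Joubert problem with an arbitrary exponent:

\begin{question}\label{q:HJ}
Fix integers $n\geq 3$ and $m\geq 2$. Does every extension $E/F$ of degree $n$ of fields of characteristic $0$ contain an element $\delta\neq 0$ with
\begin{equation}\label{eq:HJ}
\Tr_{E/F}(\delta)=\Tr_{E/F}(\delta^m)=0\,?
\end{equation}
\end{question}

The classical case is $m=3$. There, Hermite \cite{Her} and Joubert \cite{Jou} gave a positive answer for $n=5$ and $n=6$; see also \cite{Cor87,Kra}. Reichstein \cite{Rei} gave a negative answer when $n$ is a power of $3$ or a sum of two distinct powers of $3$, and Nguyen \cite{Ngu} did so for sums of three distinct powers. Other exponents were considered by Reichstein \cite{Rei} and by Reichstein and Youssin \cite{RY}. For a prime exponent $p$, Brassil and Reichstein \cite{BR17} found a criterion for \eqref{eq:HJ} to be solvable after an extension of $F$ of degree prime to $p$.

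These negative results concern degrees that are sums of a few integers whose prime factors divide $m$. For $m=3$ there is a reason to expect only sparse counterexamples. For almost all $n$, the hypersurface \eqref{eq:HJ} has a zero-cycle of degree $1$, and the conjecture of Cassels and Swinnerton-Dyer (see \cite{Cor76}, and \cite{AS} for its recent proof for surfaces) then predicts a rational point.
\emph{We show that for higher exponents there is a further obstruction, which operates in every degree and is not detected by zero-cycles.}
Our main result is:

\begin{theorem}\label{thm:main 1}
Let $n\geq 3$, let $\ell$ be a prime factor of $m$, and let $d$ be the number of digits of $n$ in base $\ell$. If $m\geq 2\ell d(d+1)$, then the answer to Question~\ref{q:HJ} is negative. In particular, it is negative for every $n\geq 3$ and every composite $m\geq 4(2+\log_2 n)^4$.
\end{theorem}

For instance, the single exponent $m=3^9$ fails in all degrees $3\leq n<3^{56}$. Thus the theorem applies to Fano hypersurfaces whose degree is polylogarithmic in their dimension. Its interest lies in odd $m$, since totally real fields dispose of even $m$.

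In the relative version of Question~\ref{q:HJ}, one requires $F$ to contain a given field $F_0$. Theorem~\ref{thm:precise 1} extends Theorem~\ref{thm:main 1} to finitely generated $F_0$. The next result allows any $F_0$, including $\C$, and its first part also covers prime exponents:

\begin{theorem}\label{thm:main 2}
Let $F_0$ be a field of characteristic $0$ and let $n\geq 3$. The answer to Question~\ref{q:HJ} relative to $F_0$ is negative in each of the following cases:
\begin{itemize}
\item[(a)] $m\geq 2n$;
\item[(b)] $m\geq 6\sqrt{\ell n}+6$ for some prime factor $\ell$ of $m$.
\end{itemize}
\end{theorem}

We also show that for every prime $p\geq 5$, solvability after extensions of degree prime to $p$ does not imply solvability over $F$, in infinitely many degrees $n$ (Example~\ref{eg:primes}). Scavia \cite{Sca} recently found a failure of a related prime-by-prime principle, for a del Pezzo surface of degree $2$, by a different method. Our results do not decide any new degree for $m=3$.

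The use of Wronskians to bound the exponent in a vanishing sum of powers is classical; see Voloch \cite{Vol}, Brownawell and Masser \cite{BM}, and, in several variables, Shapiro and Sparer \cite{SS}. For a sum of $n$ terms, one differentiates up to $n-2$ times, which would give $m\geq n(n-2)$ in Theorem~\ref{thm:main 2}(a). That a map of large rank needs fewer derivatives goes back to Fujimoto \cite{Fuj}. The new point here is that for the conjugates of one element of the general extension, \emph{two} derivatives always suffice. To prove this, we apply the Buhler-Reichstein lower bound $\lfloor n/2\rfloor$ for the essential dimension of $S_n$ \cite{BR97} both to the vector of conjugates and to a vector orthogonal to its derivatives. We then pass to much larger $n$ by ramifying, as in \cite{Rei,RY,BR17}, and finish with an $\ell$-adic argument.

\section{Proof of Theorem~\ref{thm:main 2}(a)}\label{sec:wronskian}
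In this section, $F_0$ is any field of characteristic $0$. Fix positive integers $r_1,\ldots,r_t$, \emph{none of which equals $2$}, and put $s=r_1+\cdots+r_t$. Let
$$L=F_0(x_{ij}:\ 1\leq i\leq t,\ 1\leq j\leq r_i),\qquad G=S_{r_1}\times\cdots\times S_{r_t},$$
where the $x_{ij}$ are independent variables and $S_{r_i}$ permutes $x_{i1},\ldots,x_{ir_i}$. Put $K=L^G$ and $A_i=K(x_{i1})$. Then $K$ is purely transcendental over $F_0$ and $[A_i:K]=r_i$. All our results rest on the following statement.

\begin{proposition}\label{prop:rigid}
Suppose that
\begin{equation}\label{eq:bound}
m\geq s\cdot\min\{t+1,\,s-2\}.
\end{equation}
If $c_i\in F_0^*$ and $\epsilon_i\in A_i$ satisfy $\sum_{i=1}^t c_i\Tr_{A_i/K}(\epsilon_i^m)=0$, then $\epsilon_i\in K$ for all $i$.
\end{proposition}

We need two lemmas. Let $J$ be a finite set and let $0\neq v\in L^J$. For $q\geq 0$, let $T_q(v)\subseteq L^J$ be the $L$-span of the partial derivatives $\partial^\alpha v$ of order $|\alpha|\leq q$ with respect to the $x_{ij}$. By the Leibniz rule, $T_q(gv)=T_q(v)$ for $g\in L^*$. Orthogonality refers to the standard bilinear form on $L^J$, and $\one$ is the vector $(1,\ldots,1)$.

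\begin{lemma}\label{lem:osculating}
Let $\rho$ be the dimension of the $F_0$-span of the coordinates of $v$.
\begin{itemize}
\item[(i)] The sequence $\dim T_q(v)$ increases strictly until it reaches $\rho$, and is then constant.
\item[(ii)] $\dim T_1(v)-1$ is the transcendence degree over $F_0$ of the field generated by the ratios of the non-zero coordinates of $v$.
\item[(iii)] If $q\geq 1$ and $0\neq\xi\perp T_q(v)$, then $T_1(\xi)\perp T_{q-1}(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $T_q(v)=T_{q+1}(v)$. Then this space is stable under differentiation. The derivatives of the vectors in its reduced echelon basis vanish in all pivot positions, so they are zero. Hence the space is defined over $F_0$, and so is its orthogonal complement. A vector of $F_0^J$ is orthogonal to $T_q(v)$ exactly when it is orthogonal to $v$. Thus $\dim T_q(v)=\rho$, proving (i).

For (ii), scale $v$ so that one coordinate is $1$ and apply the Jacobian criterion. For (iii), differentiate the identities $\xi\cdot\partial^\alpha v=0$ with $|\alpha|\leq q-1$.
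\end{proof}

We call $(v_{i1},\ldots,v_{ir_i})\in L^{r_i}$ a \emph{moving block of type $i$} if its entries are not all equal and $\sigma(v_{ij})=v_{i,\sigma_i(j)}$ for all $\sigma=(\sigma_1,\ldots,\sigma_t)\in G$. In this case $r_i\geq 3$. Since $S_{r_i}$ is $2$-transitive, the entries are non-zero and pairwise distinct. Moreover,
\begin{equation}\label{eq:ratio}
v_{ij}/v_{ij'}\notin F_0\quad\text{for } j\neq j'.
\end{equation}
Indeed, if one such ratio were a constant $c$, all of them would equal $c$. Three distinct indices would then give $c^2=c$, so $c=1$.

The next lemma is the argument behind the bound of Buhler and Reichstein \cite{BR97}, in the form that we need.

\begin{lemma}\label{lem:rank}
Let $I\subseteq\{1,\ldots,t\}$. If the coordinates of $v\neq 0$ include a moving block of type $i$ for each $i\in I$, then
$$\dim T_1(v)\geq 1+\sum_{i\in I}\lfloor r_i/2\rfloor.$$
\end{lemma}
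\begin{proof}
For $i\in I$ and $1\leq h\leq\lfloor r_i/2\rfloor$, let $\sigma_{ih}\in G$ exchange $x_{i,2h-1}$ and $x_{i,2h}$. By \eqref{eq:ratio}, we can define
$$f_{ih}=\frac{v_{i,2h-1}-v_{i,2h}}{v_{i,2h-1}+v_{i,2h}}\in L^*.$$
This function changes sign under $\sigma_{ih}$ and is fixed by the other $\sigma_{i'h'}$.

Replace each pair of variables $x_{i,2h-1},x_{i,2h}$ by their sum and their difference $y_{ih}$. Fix a monomial order in the new variables. Let $\lambda:L^*\to\Z^s$ send a fraction to the leading exponent of its numerator minus that of its denominator. Since $\sigma_{ih}$ negates $y_{ih}$ and fixes all other variables, the $y_{i'h'}$-coordinate of $\lambda(f_{ih})$ is odd if and only if $(i',h')=(i,h)$. The vectors $\lambda(f_{ih})$ are therefore linearly independent. Distinct monomials in the $f_{ih}$ thus have distinct leading exponents, so the $f_{ih}$ are algebraically independent over $F_0$. Now apply Lemma~\ref{lem:osculating}(ii).
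\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose, say, that $\epsilon_1\notin K$. Put $\theta_i=\Tr_{A_i/K}(\epsilon_i^m)$. Then $\theta_1$ lies in the $F_0$-span of the other $\theta_i$. Choose a minimal, possibly empty, subfamily of those whose span contains $\theta_1$. This gives a set $B\subseteq\{1,\ldots,t\}$ containing $1$ such that the $\theta_i$ with $i\in B$ satisfy, up to scaling, exactly one $F_0$-linear relation
$$\sum_{i\in B}b_i\theta_i=0,$$
and all the $b_i$ are non-zero. Note that $\epsilon_i\neq 0$ for $i\in B$.

Let $I=\{i\in B:\ \epsilon_i\notin K\}$. For $i\in I$, the conjugates $\epsilon_{i1},\ldots,\epsilon_{ir_i}$ of $\epsilon_i$ form a moving block. So do their $m$-th powers, by \eqref{eq:ratio} and the fact that all roots of unity in $L$ lie in $F_0$. Put
$$J=\{(i,j):\ i\in I,\ 1\leq j\leq r_i\}\sqcup(B\setminus I),\qquad M=|J|,$$
so that $3\leq M\leq s$. Define $u\in L^J$ by
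$$u_{ij}=b_i\epsilon_{ij}^m\quad(i\in I),\qquad u_i=b_ir_i\epsilon_i^m\quad(i\in B\setminus I).$$
Then $\one\cdot u=0$.

\textbf{Claim 1:} every $a\in F_0^J$ with $a\cdot u=0$ is a multiple of $\one$.

Proof of Claim 1: for $i\in I$, apply the transposition $(j\ j')\in S_{r_i}$ to the relation $a\cdot u=0$ and subtract. We get $(a_{ij}-a_{ij'})(u_{ij}-u_{ij'})=0$, so $a_{ij}=a_{ij'}$. Thus $a$ comes from a relation among the $b_i\theta_i$, and the claim follows from the choice of $B$.

\textbf{Claim 2:} $\dim T_{t+1}(u)=M-1$.

Proof of Claim 2: suppose not. Then $T_{t+1}(u)^\perp$ has dimension at least $2$. The group $G$ permutes $J$, and it acts semilinearly on $L^J$ by $(\sigma*\xi)_{\sigma\nu}=\sigma(\xi_\nu)$. This action fixes $u$ and permutes its partial derivatives of each order. Hence it preserves $T_{t+1}(u)^\perp$. By Galois descent, this space has a basis of $G$-invariant vectors. In particular, it contains a $G$-invariant vector $\xi\notin L\cdot\one$.

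Let $I'$ be the set of $i\in I$ such that $\xi_{i1},\ldots,\xi_{ir_i}$ are not all equal. For $i\in I'$, these entries form a moving block. For each $i\in I\setminus I'$, merge the $r_i$ indices $(i,j)$ into a single index. Call the resulting index set $J'$. Define $\xi',u'\in L^{J'}$ by taking, at each merged index, the common value of the $\xi_{ij}$ and the sum of the $u_{ij}$, respectively, and by keeping the other coordinates. With $e=\sum_{i\in I'}\lfloor r_i/2\rfloor$, we have
\begin{equation}\label{eq:upper}
|J'|=|B|+\sum_{i\in I'}(r_i-1)\leq t+2e.
\end{equation}

The vectors $\xi'$ and $\one$ are linearly independent and orthogonal to $T_{t+1}(u')$. On the other hand, by Claim 1, the coordinates of $u'$ span an $F_0$-space of dimension $|J'|-1\geq 1$. So $u'\neq 0$, and $\dim T_{t+1}(u')\leq |J'|-2$ is still below the final value in Lemma~\ref{lem:osculating}(i). That lemma and Lemma~\ref{lem:rank} give
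$$\dim T_t(u')\geq\dim T_1(u')+t-1\geq e+t,\qquad \dim T_1(\xi')\geq e+1.$$
These two spaces are orthogonal by Lemma~\ref{lem:osculating}(iii). Hence $|J'|\geq 2e+t+1$, contradicting \eqref{eq:upper}. Claim 2 follows.

Put $q=\min\{t+1,M-2\}$. By the two claims and Lemma~\ref{lem:osculating}(i), we have $\dim T_q(u)=M-1$. By \eqref{eq:bound}, we have $m\geq qM$.

After multiplying $u$ by an $m$-th power in $L^*$, we can write $u_\nu=\gamma_\nu\eta_\nu^m$ for $\nu\in J$, where $\gamma_\nu\in F_0^*$ and the $\eta_\nu$ are non-zero polynomials with no factor common to all of them. This does not change $T_q(u)$. Choose $M-1$ linearly independent vectors $\partial^\alpha u$ with $|\alpha|\leq q$, and use them as the rows of a matrix. Its $M$ columns add up to zero. Hence its maximal minors all equal, up to sign, one non-zero polynomial $W$.

Let $\pi$ be an irreducible polynomial. Every entry of column $\nu$ is divisible by $\eta_\nu^{m-q}$. Computing $W$ by deleting a column with $\pi\nmid\eta_\nu$, we get
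$$\ord_\pi W\geq (m-q)\sum_{\nu\in J}\ord_\pi\eta_\nu.$$
Let $H=\sum_\nu\deg\eta_\nu$ and $h=\max_\nu\deg\eta_\nu$. Since $\pi$ was arbitrary, $\deg W\geq(m-q)H$.

Now compute $W$ by deleting a column with $\deg\eta_\nu=h$. There are at least two rows, so at least one has $\alpha\neq 0$. Therefore $\deg W<m(H-h)$. The two estimates give
$$mh<qH\leq qMh,$$
which contradicts $m\geq qM$.
\end{proof}

Let $E_n/F_n$ be the general extension of degree $n$ over $F_0$. That is, $L_n=F_0(x_1,\ldots,x_n)$, $F_n=L_n^{S_n}$, and $E_n=F_n(x_1)$. Theorem~\ref{thm:main 2}(a) is contained in the following result, which does not use the equation $\Tr(\delta)=0$.

\begin{theorem}\label{thm:precise 2}
If $n\geq 3$ and $m\geq 2n$, then $\Tr_{E_n/F_n}(\delta^m)\neq 0$ for every non-zero $\delta\in E_n$.
\end{theorem}
\begin{proof}
Suppose $\Tr_{E_n/F_n}(\delta^m)=0$. Proposition~\ref{prop:rigid} with $t=1$ and $r_1=n$ gives $\delta\in F_n$. Then $n\delta^m=0$, so $\delta=0$.
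\end{proof}

\begin{example}\label{eg:abelian}
Take $F_0=\C$ and a prime $m\geq 2n$, with $n\geq 3$. Every abelian subgroup $\Gamma\subseteq S_n$ has a fixed point on the variety
$$y_1+\cdots+y_n=y_1^m+\cdots+y_n^m=0$$
in $\bP^{n-1}$. This is clear for $\Gamma=1$. Otherwise choose an orbit $\Gamma/\Gamma'$ of size greater than $1$ and a non-trivial character $\chi$ of $\Gamma/\Gamma'$. Since $\chi^m$ is also non-trivial, the vector equal to $\chi$ on this orbit and to $0$ elsewhere gives a fixed point. So the abelian fixed point obstruction used in \cite{RY} does not yield Theorem~\ref{thm:precise 2}.
\end{example}

\section{Proof of Theorem~\ref{thm:main 1} and Theorem~\ref{thm:main 2}(b)}\label{sec:ramify}
We keep the field $F_0$ and the notation $E_n/F_n$. Both remaining statements come from a reduction to a diagonal equation over $F_0$. When all the $r_i$ equal $1$, this reduction is in substance the one used in \cite{Rei,RY,BR17}. Proposition~\ref{prop:rigid} lets us allow $r_i\geq 3$, and this is what reaches every degree.

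\begin{theorem}\label{thm:reduction}
Write $n=r_1w_1+\cdots+r_tw_t$ with positive integers $r_i$ and $w_i$. Suppose that no $r_i$ equals $2$, that every prime factor of every $w_i$ divides $m$, and that \eqref{eq:bound} holds with $s=r_1+\cdots+r_t$. If some non-zero $\delta\in E_n$ satisfies $\Tr_{E_n/F_n}(\delta^m)=0$, then
\begin{equation}\label{eq:diagonal}
r_1w_1y_1^m+\cdots+r_tw_ty_t^m=0
\end{equation}
has a non-zero solution in $F_0^t$. If also $\Tr_{E_n/F_n}(\delta)=0$, the solution can be chosen to satisfy
\begin{equation}\label{eq:linear}
r_1w_1y_1+\cdots+r_tw_ty_t=0.
\end{equation}
\end{theorem}
\begin{proof}
We first recall a standard specialization principle. Let $k$ be a field, and consider homogeneous equations with coefficients in a polynomial ring $k[a_1,\ldots,a_N]$. If they have a non-zero solution over $k(a_1,\ldots,a_N)$, then they have a non-zero solution over $k$ after any substitution $a_i\mapsto b_i\in k$. To see this, scale the solution so that the least $(a_N-b_N)$-adic valuation of its coordinates is $0$, substitute $a_N=b_N$, and repeat.

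Apply this to the equations for the coordinates of $\delta$ in the basis $1,x_1,\ldots,x_1^{n-1}$. Their coefficients are integer polynomials in the elementary symmetric functions of $x_1,\ldots,x_n$. An \'etale algebra over an infinite field is generated by one element. It follows that the trace equation, or pair of equations, satisfied by $\delta$ has a non-zero solution in every \'etale algebra of degree $n$ over every field containing $F_0$.

We now construct a suitable algebra. Let $K$ and $A_i$ be as in Section~\ref{sec:wronskian}. Factor $w_i=\prod_{h=1}^{k_i}\ell_{ih}$ into primes, with repetitions allowed. Introduce independent variables $z_{ih}$, put $\tau_{ih}=z_{ih}^{\ell_{ih}}$, and let $\tau$ denote the family of all the $\tau_{ih}$. Set
$$K'=K(\tau),\qquad B_i=A_i(\tau,z_{i1},\ldots,z_{ik_i}).$$
Then $[B_i:K']=r_iw_i$, so $B_1\times\cdots\times B_t$ is an \'etale $K'$-algebra of degree $n$. Let $(\delta_1,\ldots,\delta_t)$ be a non-zero solution in this algebra. Clearing denominators, we may assume that
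$$\delta_i\in R_i:=A_i[\tau,z_{i1},\ldots,z_{ik_i}].$$
We regard elements of $R_i$ as polynomials over $A_i$ in all the variables $z$. For $\epsilon\in A_i$ and a monomial $\mu\in R_i$, we have
\begin{equation}\label{eq:trace}
\Tr_{B_i/K'}(\epsilon\mu)=
\begin{cases}
w_i\Tr_{A_i/K}(\epsilon)\,\mu&\text{if $\mu$ is a monomial in $\tau$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Fix a monomial order. Let $\mu$ be the largest monomial occurring in any of the $\delta_i$, and let $\epsilon_i\in A_i$ be its coefficient in $\delta_i$. The $\epsilon_i$ are not all zero, and the coefficient of $\mu^m$ in $\delta_i^m$ is $\epsilon_i^m$. Since every $\ell_{ih}$ divides $m$, the monomial $\mu^m$ is a monomial in $\tau$. Taking its coefficient in $\sum_i\Tr_{B_i/K'}(\delta_i^m)=0$ and using \eqref{eq:trace}, we get
$$\sum_{i=1}^t w_i\Tr_{A_i/K}(\epsilon_i^m)=0.$$
By Proposition~\ref{prop:rigid}, all the $\epsilon_i$ lie in $K$. They therefore form a non-zero solution of \eqref{eq:diagonal} over $K$.

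In particular, at least two of the $\epsilon_i$ are non-zero. So $\mu$ lies in $R_i$ for two different indices $i$, which forces it to be a monomial in $\tau$. If $\sum_i\Tr_{B_i/K'}(\delta_i)=0$, the coefficient of $\mu$ then shows that the $\epsilon_i$ also satisfy \eqref{eq:linear}. Finally, $K$ is purely transcendental over $F_0$, so the specialization principle gives a non-zero solution over $F_0$.
\end{proof}

Here is the form of Theorem~\ref{thm:main 1} over finitely generated fields:

\begin{theorem}\label{thm:precise 1}
Let $F_0$ be an extension of finite degree $e$ of a purely transcendental extension of $\Q$. Let $n\geq 3$, let $\ell$ be a prime factor of $m$, and let $d$ be the number of digits of $n$ in base $\ell$. If
$$m\geq\max\{2\ell d(d+1),\ ed\},$$
then $\Tr_{E_n/F_n}(\delta^m)\neq 0$ for every non-zero $\delta\in E_n$.
\end{theorem}
\begin{proof}
We adjust the base $\ell$ expansion of $n$ so as to avoid $r_i=2$. Let $a_0$ be the last digit of $n$, unless that digit is $2$. In the latter case $\ell$ is odd and $n\geq\ell+2$, because $n\geq 3$, and we put $a_0=\ell+2$. Expanding $n-a_0$, we obtain
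$$n=a_0+a_1\ell+\cdots+a_{d-1}\ell^{d-1},\qquad 0\leq a_k<\ell\ \text{ for } k\geq 1.$$
Here $a_0\neq 2$, and every non-zero $a_k$ is prime to $\ell$. Write each non-zero term $a_k\ell^k$ as $rw$, where
$$(r,w)=\begin{cases}(a_k,\ \ell^k)&\text{if } a_k\neq 2,\\ (2\ell,\ \ell^{k-1})&\text{if } a_k=2.\end{cases}$$
This gives $n=\sum_{i=1}^t r_iw_i$ with $t\leq d$, $r_i\neq 2$, and $r_i\leq 2\ell$. Hence $s(t+1)\leq 2\ell d(d+1)\leq m$, and Theorem~\ref{thm:reduction} applies. It remains to show that \eqref{eq:diagonal} has no non-zero solution in $F_0^t$.

Extend the $\ell$-adic valuation to the purely transcendental subfield by the Gauss valuation, and then to $F_0$. After normalizing, we get a valuation $v:F_0^*\to\Z$ with $1\leq v(\ell)\leq e$. The integers $v(r_iw_i)$ are distinct and lie between $0$ and $e(d-1)<m$. So the non-zero terms of \eqref{eq:diagonal} have valuations that are distinct modulo $m$. Their sum cannot vanish unless all the $y_i$ are zero.
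\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main 1}]
The first assertion is the case $F_0=\Q$, $e=1$ of Theorem~\ref{thm:precise 1}. Now let $m\geq 4(2+\log_2 n)^4$ be composite, and let $\ell$ be its least prime factor. Then $\ell\leq\sqrt m$ and $d\leq 1+\log_2 n$. Therefore
$$2\ell d(d+1)\leq 2\sqrt m\,(2+\log_2 n)^2\leq m,$$
and the first assertion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main 2}(b)]
Put $N=\sqrt{\ell n}$, and let $w$ be the largest power of $\ell$ not exceeding $N$. Then $n/w<N$. If $n\leq 3w+3$, we have $m\geq 2n$ and part (a) applies.

Otherwise, write $n=r_1w+r_2$ with $3\leq r_2\leq w+2$. Then $r_1w\geq 2w+2$, so $r_1\geq 3$ and $r_1w>r_2$. Also $r_1<N$, whence
$$3(r_1+r_2)\leq 6N+6\leq m.$$
Thus Theorem~\ref{thm:reduction} applies with $t=2$, $w_1=w$, and $w_2=1$. Put $n_1=r_1w$ and $n_2=r_2$. Every non-zero solution of \eqref{eq:linear} is proportional to $(n_2,-n_1)$. At this vector, the left side of \eqref{eq:diagonal} equals
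$$n_1n_2\left(n_2^{m-1}+(-1)^mn_1^{m-1}\right),$$
which is non-zero because $n_1>n_2>0$. So \eqref{eq:HJ} has no non-zero solution in $E_n$.
\end{proof}

We end by checking that zero-cycles do not account for these results.

\begin{example}\label{eg:primes}
Let $m$ be a power of an odd prime $p$, and let $n\geq 3$ have a digit at least $2$ in base $p$. This condition excludes only a set of $n$ of density $0$. Let $X\subset\bP^{n-2}_{F_n}$ be the hypersurface defined by \eqref{eq:HJ} for $E_n/F_n$.

A Sylow $p$-subgroup $P$ of $S_n$ has two orbits of the same size on $\{1,\ldots,n\}$. So for $F'=L_n^P$, the algebra $F'\otimes_{F_n}E_n$ has two field factors of the same degree. The element equal to $1$ and $-1$ on these factors, and to $0$ on the others, satisfies \eqref{eq:HJ}. Thus $X$ has a closed point of degree prime to $p$. Intersecting $X$ with a line gives a zero-cycle of degree $m$. Hence $X$ has a zero-cycle of degree $1$. Nevertheless, $X(F_n)=\emptyset$ under the hypotheses of Theorem~\ref{thm:precise 2} or Theorem~\ref{thm:precise 1}.

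The same happens for every prime exponent $m=p\geq 5$, over any $F_0$ of characteristic $0$, in all the degrees $n=3p^k$ with $k\geq 0$. Indeed, take $t=1$, $r_1=3$, and $w_1=p^k$ in Theorem~\ref{thm:reduction}. Then \eqref{eq:bound} reads $p\geq 3$, and \eqref{eq:diagonal} has only the zero solution.
\end{example}

\end{document}
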